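\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Bb}{\mathcal{B}_b}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{On the bias and variance of the island particle model:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The island particle model parallelizes a particle filter by splitting its population into $N_2$ islands of $N_1$ particles. Verg\'e, Dubarry, Del Moral and Moulines computed the asymptotic bias and variance of the double bootstrap version of this model, letting first $N_2$ and then $N_1$ tend to infinity. We give a short self-contained proof of their theorem. A single lemma on one sampling step, used within an island and then across the islands, produces three linear recursions whose solutions are the required constants. The only tools are H\"older's inequality and the fourth moment of a sum of independent variables. The argument also gives a remainder that is uniform in $N_2$. It therefore covers a fixed number of islands, as well as any joint growth of $N_1$ and $N_2$.
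\end{abstract}

\section{Introduction}

Sequential Monte Carlo methods approximate Feynman-Kac measures by populations of particles that are alternately selected and moved. They are standard tools in filtering and rare event simulation; see \cite{delmoral} for the general theory.

Let $(E_n,\mathcal{E}_n)_{n\geq0}$ be measurable spaces, and write $\Bb(E_n)$ for the bounded measurable real functions on $E_n$. We are given a Markov chain $(X_n)_{n\geq 0}$ with initial law $\eta_0$ and transitions $M_{n+1}$ from $E_n$ to $E_{n+1}$, and positive potentials $g_n\in\Bb(E_n)$.\footnote{Boundedness of the potentials is implicit in \cite{vddm}, where limit theorems for bounded test functions are applied to functions such as $g_n$. We do not assume that $g_n$ is bounded away from zero, and Section~\ref{sec:extensions} allows it to vanish.} The Feynman-Kac measures are
\[
\gamma_n(f)=\E\Big[f(X_n)\prod_{0\leq p<n}g_p(X_p)\Big],\qquad
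\eta_n(f)=\gamma_n(f)/\gamma_n(1),\qquad f\in\Bb(E_n).
\]

Selection involves the whole population, which makes it hard to parallelize. In the \emph{double bootstrap} of Verg\'e, Dubarry, Del Moral and Moulines \cite{vddm}, the $N=N_1N_2$ particles are grouped into $N_2$ \emph{islands} of size $N_1$. Whole islands are resampled first, and particles are then resampled within each island. The main result of that paper \cite[Theorem~5]{vddm} gives the limits of $N$ times the bias and $N$ times the variance, as $N_2\to\infty$ and then $N_1\to\infty$.

The original proof has several layers. It builds a second Feynman-Kac model on $E_n^{N_1}$ and relates it to the first through the unbiasedness of the unnormalized particle measures. It obtains the bias and variance of an ordinary filter from a central limit theorem and $L^p$ estimates quoted from \cite{delmoral}, and applies this result to the second model. A further fluctuation analysis then gives the limit in $N_1$ of the resulting constants. Later, Del Moral, Moulines, Olsson and Verg\'e \cite{dmov} proved a central limit theorem in which $N_1$ and $N_2$ grow together. They propagate six asymptotic properties and an exponential deviation inequality, using limit theorems for triangular arrays. Such a fluctuation result does not identify a bias of order $1/N$. Moment bounds for related parallel algorithms are given in \cite{hwc}.

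In this paper we work directly with three quantities: the mean squared error of one island, the mean squared error of the whole population, and the bias of the whole population. An island is an average of $N_1$ conditionally independent particles, and the population is an average of $N_2$ conditionally independent islands. One computation therefore serves for both levels. The levels are linked by the observation that, to leading order, selecting an island does not change its mean squared error. The proof uses no central limit theorem, no exponential inequality, no unnormalized particle measure and no Feynman-Kac model on the space of islands. It relies on no quoted result about particle systems.

Several of its ingredients are classical. Induction over single weighting and sampling steps is used in \cite{crisan,chopin,douc}. Expanding a self-normalized ratio, and using its boundedness in place of a lower bound on the denominator, is familiar from importance sampling \cite{agapiou}; a similar expansion appears in \cite[Section~6.2]{vddm}. An empirical counterpart of our first quantity is among the properties propagated in \cite[condition (AN2)]{dmov}. Our contribution is to show that these elementary devices suffice for both the bias and the variance, and that they give an expansion valid for every $N_2$. We have not found that expansion in the literature.

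Section~\ref{sec:algorithm} describes the algorithm, and Section~\ref{sec:asymptotic} states the results. Section~\ref{sec:extensions} treats potentials that may vanish. The proofs are in Section~\ref{sec:proofs}.

\section{Algorithm derivation}
\label{sec:algorithm}

Multiplying $g_p$ by a positive constant changes neither the measures $\eta_n$ nor the algorithm below. We may therefore assume that $\eta_p(g_p)=1$ for all $p$. Put
\[
P_{p+1}(x,\rmd y)=g_p(x)M_{p+1}(x,\rmd y),\qquad
P_{p,n}=P_{p+1}\cdots P_n,\qquad P_{n,n}=\mathrm{Id}.
\]
Then $\eta_n=\eta_pP_{p,n}$ and $P_{p+1}(1)=g_p$, and the $P_{p,n}$ are the normalized kernels with the same name in \cite{vddm}. We call $f\in\Bb(E_p)$ \emph{centered} if $\eta_p(f)=0$. The function $g_p-1$ is centered, and $P_{p,n}$ maps centered functions to centered functions. For a probability measure $\nu$ on $E_p$, the probability measure $\Phi_{p+1}(\nu)$ on $E_{p+1}$ is defined by
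\begin{equation}\label{eq:Phi}
\nu(g_p)\,\Phi_{p+1}(\nu)=\nu P_{p+1}.
\end{equation}

At time $p$, island $i$ is a vector $\bX_p^i=(X_p^{i,1},\dots,X_p^{i,N_1})\in E_p^{N_1}$. The empirical measures of this island and of the population are
\[
\mu_p^i=\frac1{N_1}\sum_{j=1}^{N_1}\delta_{X_p^{i,j}},\qquad
\mu_p=\frac1{N_2}\sum_{i=1}^{N_2}\mu_p^i .
\]
Let $\F_p$ be the $\sigma$-field generated by the particles up to time $p$. At time $0$ the particles are independent with law $\eta_0$. Given $\F_p$, each new island $\bX_{p+1}^i$ is produced as follows, independently of the others.
\begin{itemize}
\item \emph{Selection step.} Draw a parent island $I_p^i$ with probabilities proportional to the island weights $\mu_p^k(g_p)$, so that
\begin{equation}\label{eq:select}
\mu_p(g_p)\,\PP(I_p^i=k\mid\F_p)=N_2^{-1}\mu_p^k(g_p),\qquad 1\leq k\leq N_2.
\end{equation}
\item \emph{Mutation step.} Draw $N_1$ independent particles with law $\Phi_{p+1}\big(\mu_p^{I_p^i}\big)$. This amounts to resampling within the parent island and then moving the particles with $M_{p+1}$.
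\end{itemize}
This is the double bootstrap Markov chain of \cite[Section~2]{vddm}. Its estimator of $\eta_n(f)$ is $\mu_n(f)$, written $\boldsymbol{\eta}_n^{N_2}(m^{N_1}f)$ there.

The new islands are i.i.d.\ given $\F_p$. In particular, all the islands have the same law at any given time. By \eqref{eq:Phi} and \eqref{eq:select},
\begin{equation}\label{eq:mean}
\E\big[\mu_{p+1}^i(f)\mid\F_p\big]
=\frac{\sum_k\mu_p^k(P_{p+1}f)}{N_2\,\mu_p(g_p)}
=\Phi_{p+1}(\mu_p)(f).
\end{equation}

\section{Asymptotic analysis of the double bootstrap algorithm}
\label{sec:asymptotic}

Fix $n\geq0$ and $f_n\in\Bb(E_n)$, and introduce the centered functions
\[
h_\ell=P_{\ell,n}\big(f_n-\eta_n(f_n)\big),\qquad 0\leq\ell\leq n.
\]
The constants of \cite{vddm} are
\begin{align*}
B_n&=-\sum_{\ell=0}^n\eta_\ell\big(P_{\ell,n}(1)\,h_\ell\big),
&\widetilde B_n&=\sum_{\ell=0}^n\eta_\ell\Big(\Big[\sum_{q=\ell}^nP_{\ell,q}(1)-(n-\ell)P_{\ell,n}(1)\Big]h_\ell\Big),\\
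V_n&=\sum_{\ell=0}^n\eta_\ell(h_\ell^2),
&\widetilde V_n&=\sum_{\ell=0}^n(n-\ell)\,\eta_\ell(h_\ell^2).
\end{align*}
They are also written there in terms of Gaussian fields $W_\ell$, for which $\E[W_\ell(u)W_\ell(h_\ell)]=\eta_\ell(uh_\ell)$. For $\theta\in[0,1]$, with the convention $0^0=1$, set
\[
B_n^\theta=-\sum_{0\leq\ell\leq q\leq n}\theta^{q-\ell}\,\eta_\ell\big([P_{\ell,n}(1)-P_{\ell,q}(1)]\,h_\ell\big),
\qquad
V_n^\theta=\sum_{0\leq\ell\leq q\leq n}\theta^{q-\ell}\,\eta_\ell(h_\ell^2).
\]
These are polynomials in $\theta$, with end values
\begin{equation}\label{eq:ends}
(B_n^0,V_n^0)=(B_n,V_n),\qquad
(B_n^1,V_n^1)=(B_n+\widetilde B_n,\;V_n+\widetilde V_n).
\end{equation}

\begin{theorem}\label{th:uniform}
There is a constant $C$, depending only on the model, $n$ and $f_n$, such that for all $N_1,N_2\geq1$, with $\theta=1-1/N_2$,
\[
\big|N_1N_2\,\E[\mu_n(f_n)-\eta_n(f_n)]-B_n^\theta\big|
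+\big|N_1N_2\Var(\mu_n(f_n))-V_n^\theta\big|\leq \frac{C}{\sqrt{N_1}}.
\]
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof-uniform}.
\end{proof}

The number $\theta$ is the probability that two uniform draws among the islands differ. For the role of such collisions in the variance of other distributed filters, see \cite{hw}. Letting $\theta\to1$ gives the theorem of Verg\'e, Dubarry, Del Moral and Moulines.

\begin{theorem}[{\cite[Theorem~5]{vddm}}]\label{th:main}
For all $n\geq0$ and $f_n\in\Bb(E_n)$, the following iterated limits exist and have the stated values:
\begin{align*}
\lim_{N_1\to\infty}\lim_{N_2\to\infty}N_1N_2\,\E[\mu_n(f_n)-\eta_n(f_n)]&=B_n+\widetilde B_n,\\
\lim_{N_1\to\infty}\lim_{N_2\to\infty}N_1N_2\Var(\mu_n(f_n))&=V_n+\widetilde V_n.
\end{align*}
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof-main}.
\end{proof}

Theorem~\ref{th:uniform} and \eqref{eq:ends} show that the same limits hold whenever $\min(N_1,N_2)\to\infty$, with an error $O(N_1^{-1/2}+N_2^{-1})$.

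For $N_2=1$ the algorithm is the ordinary bootstrap filter, and Theorem~\ref{th:uniform} gives its asymptotic bias $B_n$ and variance $V_n$. It thus also covers the average $\widetilde\mu_n$ of $N_2$ \emph{independent} filters of size $N_1$. The comparison of mean squared errors in \cite[Section~3]{vddm} can then be made in a single asymptotic regime.

\begin{corollary}\label{cor:mse}
If $N_1,N_2\to\infty$ and $N_2/N_1\to\lambda\in[0,\infty)$, then
\[
N_1N_2\Big\{\E\big[(\widetilde\mu_n(f_n)-\eta_n(f_n))^2\big]-\E\big[(\mu_n(f_n)-\eta_n(f_n))^2\big]\Big\}
\longrightarrow\lambda B_n^2-\widetilde V_n .
\]
\end{corollary}
\begin{proof}
By the case of one island, $\widetilde\mu_n(f_n)$ has bias $(B_n+o(1))/N_1$ and variance $(V_n+o(1))/N$. The estimator $\mu_n(f_n)$ has bias $O(1/N)$ and variance $(V_n+\widetilde V_n+o(1))/N$.
\end{proof}

\section{Extensions}
\label{sec:extensions}

The results remain true for bounded nonnegative potentials, provided that $\gamma_p(1)>0$ for all $p$. The algorithm then needs a rule for the case where all the weights in a resampling step vanish, and we let it choose uniformly. That is, $\Phi_{p+1}(\nu)=\nu M_{p+1}$ when $\nu(g_p)=0$, and $I_p^i$ is uniform when $\mu_p(g_p)=0$.

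In these cases \eqref{eq:Phi} and \eqref{eq:select} read $0=0$. When $\mu_p(g_p)=0$, the first and last members of \eqref{eq:mean} both equal $\mu_pM_{p+1}(f)$. The proofs use only these three identities and the conditional independence in the two steps of the algorithm, so they apply without change.

\section{Proofs}
\label{sec:proofs}

Constants in $O(\cdot)$ may depend on the model, the time index and the test functions, but never on $N_1$ or $N_2$. We write $\|Y\|_4=\E[Y^4]^{1/4}$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\E|Y_1Y_2Y_3|\leq\|Y_1\|_4\,\|Y_2\|_4\,\|Y_3\|_4 .
\end{equation}
Let $\nu$ be a random probability measure on $E_p$ and let $\eps>0$, both depending on $(N_1,N_2)$. We say that $\nu$ is \emph{$\eps$-accurate} if $\|\nu(f)\|_4=O(\eps)$ for every centered $f$. Every random probability measure is $1$-accurate.

To start the inductions, we add a time $-1$ at which $E_{-1}$ is a single point, $g_{-1}=1$ and $M_0=\eta_0$. The initialization then becomes an ordinary step of the algorithm, and the only centered function at time $-1$ is zero.

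\subsection{Proof of Theorem~\ref{th:uniform}}
\label{sec:proof-uniform}

We begin with two lemmas. The first describes one sampling step, at either level.

\begin{lemma}\label{lem:sampling}
Let $\nu$ be a random probability measure on $E_p$, measurable with respect to a $\sigma$-field $\G$. Let $\xi^1,\dots,\xi^k$ be random probability measures on $E_{p+1}$ that are i.i.d.\ given $\G$, with conditional mean $\Phi_{p+1}(\nu)$. Here $k$ may depend on $(N_1,N_2)$. Suppose that $\nu$ is $\eps$-accurate and $\xi^1$ is $\eps\sqrt k$-accurate. Then $\bar\xi=k^{-1}\sum_j\xi^j$ is $\eps$-accurate and, for centered $f$,
\begin{align}
\E[\bar\xi(f)^2]&=\Big(1-\frac1k\Big)\E[\nu(P_{p+1}f)^2]+\frac1k\,\E[\xi^1(f)^2]+O(\eps^3),\label{eq:second}\\
\E[\bar\xi(f)]&=\E[\nu(P_{p+1}f)]-\E[\nu(g_p-1)\,\nu(P_{p+1}f)]+O(\eps^3).\label{eq:first}
\end{align}
\end{lemma}

\begin{proof}
Put $a=\nu(P_{p+1}f)$, $d=\nu(g_p-1)$ and $r=\Phi_{p+1}(\nu)(f)$. By assumption, $\|a\|_4$ and $\|d\|_4$ are $O(\eps)$. Identity \eqref{eq:Phi} says that $r=a-dr$. Since $|r|\leq\|f\|_\infty$, it follows that $\|r\|_4=O(\eps)$. The same identity gives
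\[
r^2=a^2-dr(a+r),\qquad r=a-da+d^2r .
\]
In both formulas the last term has expectation $O(\eps^3)$, by \eqref{eq:holder}. This proves \eqref{eq:second} and \eqref{eq:first}, because conditional independence gives
\[
\E[\bar\xi(f)^2]=(1-1/k)\,\E[r^2]+\E[\xi^1(f)^2]/k,\qquad \E[\bar\xi(f)]=\E[r].
\]
Finally, the variables $Y_j=\xi^j(f)-r$ are i.i.d.\ with mean zero given $\G$, and $\|Y_1\|_4=O(\eps\sqrt k)$. Hence
\[
\E\Big[\Big(\sum_jY_j\Big)^4\Big]=\sum_j\E[Y_j^4]+3\sum_{i\neq j}\E[Y_i^2Y_j^2]\leq3k^2\,\E[Y_1^4],
\]
and $\|\bar\xi(f)\|_4\leq\|r\|_4+3^{1/4}k^{-1/2}\|Y_1\|_4=O(\eps)$.
\end{proof}

The second lemma compares a selected island with an unselected one. Let $\widehat\bX_p=\bX_p^{I_p^1}$ be the parent of the first island at time $p+1$, and let $\widehat\mu_p$ be its empirical measure. Since the islands have the same law, \eqref{eq:select} gives, for every $\varphi\in\Bb(E_p^{N_1})$,
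\begin{equation}\label{eq:swap}
\E\big[\mu_p(g_p)\,\varphi(\widehat\bX_p)\big]
=\frac1{N_2}\sum_{k=1}^{N_2}\E\big[\mu_p^k(g_p)\,\varphi(\bX_p^k)\big]
=\E\big[\mu_p^1(g_p)\,\varphi(\bX_p^1)\big].
\end{equation}

\begin{lemma}\label{lem:selection}
If $\mu_p^1$ and $\mu_p$ are $\eps$-accurate, then so is $\widehat\mu_p$, and for centered $f$,
\[
\E[\widehat\mu_p(f)^2]=\E[\mu_p^1(f)^2]+O(\eps^3).
\]
\end{lemma}

\begin{proof}
For $x\geq0$ we have $1\leq2x+16(x-1)^4$, as one sees by separating $x\geq1/2$ from $x<1/2$. Take $x=\mu_p(g_p)$, multiply by $\widehat\mu_p(f)^4$, and apply \eqref{eq:swap} to the first term:
\[
\E[\widehat\mu_p(f)^4]\leq2\|g_p\|_\infty\,\E[\mu_p^1(f)^4]+16\|f\|_\infty^4\,\E\big[\big(\mu_p(g_p-1)\big)^4\big]=O(\eps^4).
\]
A second use of \eqref{eq:swap} gives
\[
\E[\widehat\mu_p(f)^2]-\E[\mu_p^1(f)^2]
=\E[\mu_p^1(g_p-1)\,\mu_p^1(f)^2]-\E[\mu_p(g_p-1)\,\widehat\mu_p(f)^2],
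\]
and both terms on the right are $O(\eps^3)$ by \eqref{eq:holder}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
For centered $f,f'\in\Bb(E_p)$, define
\[
c_p(f,f')=N_1\E[\mu_p^1(f)\mu_p^1(f')],\qquad
v_p(f,f')=N\,\E[\mu_p(f)\mu_p(f')],\qquad
b_p(f)=N\,\E[\mu_p(f)].
\]
All three vanish for $p=-1$. We show by induction on $p$ that $\mu_p^1$ is $N_1^{-1/2}$-accurate and $\mu_p$ is $N^{-1/2}$-accurate. Along the way we obtain, for centered $f,f'\in\Bb(E_{p+1})$ and with $P=P_{p+1}$,
\begin{align}
c_{p+1}(f,f')&=c_p(Pf,Pf')+\eta_{p+1}(ff')+O(N_1^{-1/2}),\label{eq:c}\\
v_{p+1}(f,f')&=\theta\,v_p(Pf,Pf')+c_{p+1}(f,f')+O(N^{-1/2}),\label{eq:v}\\
b_{p+1}(f)&=b_p(Pf)-v_p(g_p-1,Pf)+O(N^{-1/2}).\label{eq:b}
\end{align}
By polarization, it is enough to treat $f'=f$. The accuracy claims are trivial at time $-1$. Assume that they hold at time $p$.

\medskip\noindent\textbf{Within an island.}
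By Lemma~\ref{lem:selection}, $\widehat\mu_p$ is $N_1^{-1/2}$-accurate. Apply Lemma~\ref{lem:sampling} with
\[
\G=\F_p\vee\sigma(I_p^1),\qquad \nu=\widehat\mu_p,\qquad \xi^j=\delta_{X_{p+1}^{1,j}},\qquad k=N_1,\qquad \eps=N_1^{-1/2}.
\]
Here $\eps\sqrt k=1$, so the assumption on $\xi^1$ is automatic. Thus $\mu_{p+1}^1$ is $N_1^{-1/2}$-accurate. Since $\E[\xi^1(f)^2]=\E[\mu_{p+1}^1(f^2)]$, formula \eqref{eq:second} gives
\[
c_{p+1}(f,f)=(N_1-1)\,\E[\widehat\mu_p(Pf)^2]+\E[\mu_{p+1}^1(f^2)]+O(N_1^{-1/2}).
\]
Up to $O(N_1^{-1/2})$, the first term is $c_p(Pf,Pf)$ by Lemma~\ref{lem:selection}, and the second is $\eta_{p+1}(f^2)$ by the accuracy just proved. This is \eqref{eq:c}.

\medskip\noindent\textbf{Across the islands.}
By \eqref{eq:mean}, we may now apply Lemma~\ref{lem:sampling} with
\[
\G=\F_p,\qquad \nu=\mu_p,\qquad \xi^i=\mu_{p+1}^i,\qquad k=N_2,\qquad \eps=N^{-1/2}.
\]
Here $\eps\sqrt k=N_1^{-1/2}$, and we have just checked the assumption on $\xi^1$. Thus $\mu_{p+1}$ is $N^{-1/2}$-accurate. Multiplying \eqref{eq:second} and \eqref{eq:first} by $N$ gives \eqref{eq:v} and \eqref{eq:b}, and the induction is complete.

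\medskip\noindent\textbf{Solving the recursions.}
Iterating \eqref{eq:c} and then \eqref{eq:v}, we find that
\begin{equation}\label{eq:vsolved}
v_p(f,f')=\sum_{0\leq\ell\leq q\leq p}\theta^{q-\ell}\,\eta_\ell\big((P_{\ell,p}f)(P_{\ell,p}f')\big)+O(N_1^{-1/2}).
\end{equation}
Indeed, the term created at time $\ell$ appears in each of $c_\ell,\dots,c_p$, and these enter $v_p$ with weights $\theta^{p-\ell},\dots,\theta,1$. In particular, $v_n(h_n,h_n)=V_n^\theta+O(N_1^{-1/2})$.

Next, iterate \eqref{eq:b} and insert \eqref{eq:vsolved}. Since $P_{\ell,p}(g_p)=P_{\ell,p+1}(1)$ and $P_{\ell,p}h_p=h_\ell$,
\begin{align*}
b_n(h_n)&=-\sum_{p=0}^{n-1}v_p(g_p-1,h_p)+O(N^{-1/2})\\
&=-\sum_{0\leq\ell\leq q\leq p<n}\theta^{q-\ell}\,\eta_\ell\big([P_{\ell,p+1}(1)-P_{\ell,p}(1)]\,h_\ell\big)+O(N_1^{-1/2}).
\end{align*}
The sum over $p$ telescopes, so $b_n(h_n)=B_n^\theta+O(N_1^{-1/2})$. The theorem follows, because
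\begin{equation}\label{eq:biasvar}
N\,\E[\mu_n(f_n)-\eta_n(f_n)]=b_n(h_n),\qquad
N\Var(\mu_n(f_n))=v_n(h_n,h_n)-b_n(h_n)^2/N .
\end{equation}
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
\label{sec:proof-main}

It suffices to show that the inner limits exist. Theorem~\ref{th:uniform} then places them within $C/\sqrt{N_1}$ of $B_n^1$ and $V_n^1$, and \eqref{eq:ends} gives the result.

Fix $N_1$. We claim that $\E[\varphi(\bX_p^1)]$ converges as $N_2\to\infty$, for every $\varphi\in\Bb(E_p^{N_1})$. This is trivial for $p=-1$. Let $\bM_{p+1}$ be the Markov kernel of the mutation step, which takes a parent island to a new island and does not depend on $N_2$. For $\varphi\in\Bb(E_{p+1}^{N_1})$, put $\psi=\bM_{p+1}\varphi$. By \eqref{eq:swap},
\[
\E[\varphi(\bX_{p+1}^1)]=\E[\psi(\widehat\bX_p)]
=\E[\mu_p^1(g_p)\,\psi(\bX_p^1)]-\E[\mu_p(g_p-1)\,\psi(\widehat\bX_p)].
\]
The first term on the right converges by the claim at time $p$. The second tends to zero, because $\mu_p$ is $N^{-1/2}$-accurate. This proves the claim by induction.

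In particular, every $c_p(f,f')$ converges as $N_2\to\infty$. In \eqref{eq:v} and \eqref{eq:b}, the remainders tend to zero and $\theta\to1$. By induction on $p$, every $v_p(f,f')$ and every $b_p(f)$ therefore converges too, and \eqref{eq:biasvar} shows that the inner limits exist. \qed

\end{document}
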